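# Parikh Images of Finite Automata: The Optimal Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract**

*We prove that the Parikh image of an NFA with $n$ states over $k$ letters is a union of $n^k(O(\log n))^{2k+1}$ linear sets, each having at most $k$ generators and an offset of norm $2^{O(k)}n^{k+1}$. Such a union can be computed in time $2^{O(k\log n)}$. In the earlier bounds, which go back to Kopczyński and To, the exponent of $n$ is quadratic in $k$, both for the number of linear sets and for the running time. The proof selects one run for every Parikh vector and bounds the number of linear sets by a packing argument. For each fixed $k$, we give lower bounds that match the size of the offsets up to a constant factor, and the number of linear sets and their total size up to polylogarithmic factors. The generators can be made linearly independent at the price of raising the exponent from $k$ to $2k-1$. As applications, we obtain $n^{O(k)}$ bounds for membership, for disjointness, and for quantifier-free descriptions of Parikh images.*

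## 1 Introduction

A *linear set* consists of all vectors obtained from an *offset* $\mathbf v_0$ by adding nonnegative integer multiples of finitely many *generators*. A *semilinear set* is a finite union of linear sets. By Parikh's Theorem [13], the letter-count vectors of the words of a regular language form a semilinear set, called its Parikh image. An algorithm that manipulates this set explicitly pays for every linear set in the union. We therefore ask how many linear sets are needed for a nondeterministic finite automaton (NFA) with $n$ states over $k$ letters.

For $k=1$, Chrobak's normal form [5, 17] gives polynomially many arithmetic progressions. Kopczyński [11] and To [18] independently obtained polynomial bounds for every fixed $k$, and their results were merged in [12]. The main theorem of [18] (Theorem 4.1 there) gives $O(n^{k^2+3k+5}k^{4k+6})$ linear sets, computable in time $2^{O(k^2\log(kn))}$. Each has at most $k$ generators from $\{0,\ldots,n\}^k$ and an offset with entries $O(n^{3k+5}k^{4k+6})$. If only existence is required, both of these exponents of $n$ drop by two. The lower bound in [18] is $\Omega(n^{k-1})$ linear sets.

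There is thus a gap between a linear and a quadratic exponent, and the quadratic one has two separate causes. First, there are $n^{\Theta(k^2)}$ ways to choose $k$ generators with entries up to $n$. Second, offsets of norm $\Omega(n^{k+1})$ are unavoidable in this format (Proposition 5.2), and a ball of that radius contains $n^{\Theta(k^2)}$ integer points. Better bounds on norms therefore cannot close the gap. One has to show that very few combinations of an offset and a set of generators are needed.

**Contributions** We show that the correct exponent is exactly $k$ (Theorem 4.1). The table gives the bounds for fixed $k$, for unions of linear sets with at most $k$ generators from $\{0,\ldots,n\}^k$. The notation $\tilde O$ hides a factor $\log^{2k+1}n$.

| | Upper bound in [18] | New upper bound | Lower bound (Section 5) |
|---|---|---|---|
| Number of linear sets | $O(n^{k^2+3k+5})$ | $\tilde O(n^k)$ | $\Omega(n^k)$ |
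| Largest offset | $O(n^{3k+5})$ | $O(n^{k+1})$ | $\Omega(n^{k+1})$ |
| Total size in unary | $n^{O(k^2)}$ | $\tilde O(n^{2k+1})$ | $\Omega(n^{2k+1})$ |
| Running time | $n^{O(k^2)}$ | $n^{O(k)}$ | $\Omega(n^k)$ |

The upper bounds extend to automata labelled by vectors in $\mathbb Z^k$. If the generators must be linearly independent, as they are in [11], we obtain $n^{2k-1}(O(\log n))^{3k+1}$ linear sets (Corollary 4.2). We also make the exponent linear in the normal form theorem for semilinear sets (Theorem 3.1) and in the complexity of membership (Theorem 6.1).

We leave open whether the logarithmic factors are needed, and where between $k$ and $2k-1$ the exponent for independent generators lies. We have not optimized the constant in the exponent of the running time.

**Related work** The splitting of a run into a short skeleton and simple cycles is taken from [11, 18], and the treatment of runs as flows from [9, 11, 19]. Decompositions of semilinear sets into sets with independent generators were developed further by Chistikov and Haase [4] and by Beier, Holzer and Kutrib [3]. Atig *et al.* [2] proved polynomial bounds for one-counter automata over a fixed alphabet. To our knowledge, no bound with a subquadratic exponent was known for NFAs. On the other hand, offsets of norm $O(n^{k+1})$ for fixed $k$ can also be derived from [18, Lemma 4.2] and the proximity theorem of Eisenbrand and Weismantel [8]. The new content of our upper bound is the number of linear sets and the running time.

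Several of our tools come from integer programming. Irreducible vectors, and bounds on the product of their entries, are due to Gomory [10]. Aliev, Celaya, Henk and Williams [1] prove related inequalities, including a trade-off between the number and the size of nonzero entries that resembles our Lemma 4.4(c). The pigeonhole bound on supports is that of Eisenbrand and Shmonin [7]. The downward closure of least solutions is a standard fact about toric Gröbner bases [16], and lexicographically least solutions are used algorithmically by Rohwedder and Węgrzycki [14]. Dhar, Randolph and Węgrzycki [6, Section 3.1] recently constructed small families of candidate supports for such solutions, and we claim no novelty for the corresponding step in Section 3.

These tools do not apply directly to automata, because replacing one part of a run may disconnect the cycles in another part. The main work of this paper is a packing argument that overcomes this with no loss in the exponent.

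**Organization** Section 2 contains definitions and counting estimates. Section 3 treats integer cones, and Section 4 proves the main theorem. Sections 5 and 6 contain the lower bounds and the applications. Some proofs are deferred to the appendix.

## 2 Preliminary

**General notations** We write $\mathbb N=\{0,1,\ldots\}$, take logarithms to base 2, and denote the unit vectors of $\mathbb Z^k$ by $\mathbf e_1,\ldots,\mathbf e_k$. The *norm* $|x|$ of a vector is the sum of the absolute values of its entries. Its *support* is the set of indices of its nonzero entries. Constants hidden by $O(\cdot)$ are absolute, except where $k$ is declared fixed.

**Orders** Let $I$ be a finite index set with a fixed listing. The componentwise order on $\mathbb Z^I$ is written $\preceq$. We write $x\lhd y$ if $x$ has a smaller sum of entries than $y$, or if the sums agree and $x$ is lexicographically smaller. The order $\lhd$ is total, is invariant under translation, and well-orders $\mathbb N^I$. In particular, if $d\ne 0$, then one of $x+d$ and $x-d$ is below $x$ and the other is above $x$. The last statement also holds for the lexicographic order.

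**Automata** A *vector automaton* is a tuple $A=(Q,\delta,q_0,F)$ with a finite set $\delta\subseteq Q\times\mathbb Z^k\times Q$ of transitions, an initial state $q_0$ and a set $F$ of final states. A path is *accepting* if it leads from $q_0$ to $F$. The *value* of a path is the sum of its labels, and $\mathcal P(A)$ is the set of values of accepting paths. We regard an NFA over $k$ letters as a vector automaton by replacing the $i$th letter with $\mathbf e_i$. Then $\mathcal P(A)$ is the Parikh image of its language.

**Flows** The *flow* of a path is the vector $f\in\mathbb N^\delta$ counting the uses of each transition. Thus $|f|$ is the length of the path, and the value of the path is a linear function $\mathcal P(f)$ of $f$.

A *run* is the flow of an accepting path. The set of states on that path depends only on the run $f$, and is denoted $Q(f)$. A *cycle* is the flow of a nonempty simple closed path. A cycle $c$ is a 0-1 vector, and its set of states $Q(c)$ has exactly $|c|$ elements. We use two standard facts.

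- **(F1)** If $f$ is a run and $c$ is a cycle with $Q(c)\cap Q(f)\neq\emptyset$, then $f+c$ is a run.
- **(F2)** If $f$ is a run, $g\in\mathbb N^\delta$ has the same support as $f$, and $f-g$ is a sum of cycles, then $g$ is a run.

The first holds by inserting the cycle into the path. The second follows from Euler's theorem, since $g$ has the same connected support as $f$ and the same difference between inflow and outflow at each state.

**Semilinear sets** For finite $S\subseteq\mathbb Z^k$, let $\mathbf{cone}_{\mathbb N}(S)$ be the set of nonnegative integer combinations of $S$. The linear set with offset $\mathbf v$ and generators $S$ is $P(\mathbf v;S):=\mathbf v+\mathbf{cone}_{\mathbb N}(S)$.

**Counting estimates** Let $\beta(r)$ be the number of vectors of norm at most $r$ in $\mathbb Z^k$. Throughout, $N\ge2$ is an integer and
$$\lambda:=10k\lceil\log N\rceil .$$
Note that $\lambda/k=O(\log N)$ and $2^\lambda=N^{O(k)}$. The following estimates are proved in the appendix.

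**Lemma 2.1**

*(a) For every integer $r\ge k$, we have $\beta(r)\le(11r/k)^k$.*

*(b) If $s\in\mathbb N$ satisfies $2^s\le\beta(3sN)$, then $s\le\lambda$.*

*(c) For $X\ge1$ and $\varepsilon>0$, at most $X^{1+\varepsilon}(1+1/\varepsilon)^t$ vectors $z\in\mathbb N^t$ satisfy $\prod_i(z_i+1)\le X$.*

The vectors in (c) form a downward closed set, so they can be listed by backtracking with polynomial overhead.

## 3 Normal form for semilinear sets

We begin with sets of the form $\mathbf{cone}_{\mathbb N}(V)$, where no question of connectivity arises. The result extends to all semilinear sets by translating and taking unions.

**Theorem 3.1** *Let $V\subseteq\mathbb Z^k$ consist of vectors of norm at most $N$. In time $N^{O(k)}$ one can write $\mathbf{cone}_{\mathbb N}(V)$ as a union of $N^{O(k)}$ linear sets, each generated by a linearly independent subset of $V$. If $|V|\le k$ and $V$ has rank $d$, one obtains at most $N^d(O(\log N))^k$ such sets, with offsets of norm at most $3^kN^{d+1}$.*

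For vectors with entries of absolute value at most $a$, this gives $(2ka)^{O(k)}$ linear sets. The bound in [18, Theorem 3.1] is $O(|V|^{2k}(k^2a)^{2k^2+3k})$. [The introduction and Appendix H of [18] quote a count with a linear exponent, but the theorem stated and proved there has the quadratic one.]

The idea is that a well-chosen representation of a vector has no two subsums in common. This restricts both its support and the size of its coefficients.

**Irreducible vectors**

Fix a finite family $(\mathbf v_i)_{i\in I}$ in $\mathbb Z^k$. Following Gomory [10], call $z\in\mathbb N^I$ *irreducible* if the sums $\sum_iy_i\mathbf v_i$, over all $y\in\mathbb N^I$ with $y\preceq z$, are pairwise distinct.

**Lemma 3.2** *Suppose that $|\mathbf v_i|\le N$ for all $i$, and let $z$ be irreducible with support $T$. Then $|T|\le\lambda$. Moreover, there is a set $B\subseteq T$ such that $(\mathbf v_i)_{i\in B}$ is linearly independent and*
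$$\prod_{i\in T\setminus B}(z_i+1)\le3^{|T|}N^{|B|}.$$

**Proof.** The $2^{|T|}$ subset sums of $(\mathbf v_i)_{i\in T}$ are distinct and have norm at most $|T|N$. Hence $|T|\le\lambda$ by Lemma 2.1(b).

Among the subsets of $T$ that index a basis of the span of $(\mathbf v_i)_{i\in T}$, let $B$ maximize $\prod_{i\in B}z_i$. Every $J\subseteq T$ indexing independent vectors extends to such a subset. Since $z_i\geq1$ on $T$, it follows that $|J|\le|B|$ and $\prod_{i\in J}z_i\le\prod_{i\in B}z_i$.

We now bound the number of integer points of the zonotope
$$Z=\Big\{\sum_{i\in T}\xi_i\mathbf v_i:\ \xi_i\in\mathbb R,\ 0\le\xi_i\le z_i\Big\},$$
using a crude form of the classical count [15]. Given an integer point of $Z$, let $\xi$ be a vertex of the polytope of its representations. The set $J=\{i:0<\xi_i<z_i\}$ indexes independent vectors, since otherwise $\xi$ could be moved in two opposite directions.

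There are at most $3^{|T|}$ ways to specify $J$ together with the values $\xi_i\in\{0,z_i\}$ outside $J$. Each specification confines the point to an integer translate of the half-open parallelepiped spanned by $(z_i\mathbf v_i)_{i\in J}$. Project onto $|J|$ coordinates so that the projection is injective on the span of these vectors. The number of integer points in the projected parallelepiped is the absolute value of its determinant. By Hadamard's inequality, this is at most $\prod_{i\in J}|z_i\mathbf v_i|\le N^{|B|}\prod_{i\in B}z_i$. Irreducibility now gives
$$\prod_{i\in T}(z_i+1)\le|Z\cap\mathbb Z^k|\le3^{|T|}N^{|B|}\prod_{i\in B}z_i,$$
and the claim follows. □

**Enumerating the linear sets**

We now prove Theorem 3.1. Call $z\in\mathbb N^V$ *least* if it is $\lhd$-least among the vectors of $\mathbb N^V$ with the same sum $\sum_{\mathbf v}z_{\mathbf v}\mathbf v$. If $z$ is least and $0\preceq y\preceq z$, then $y$ is least: a better vector $y'$ for $y$ would give the better vector $z-y+y'$ for $z$. Distinct least vectors have distinct sums, so every least vector is irreducible.

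Let $T$ be the support of a least vector. Then $|T|\le\lambda$, and the characteristic vector of $T$ is itself least. Hence $T$ is determined by the sum of its elements, and there are at most $\beta(\lambda N)=N^{O(k)}$ such supports.

To find them, we compute, for $\ell=0,\ldots,\lambda$ and each $\mathbf x$ of norm at most $\lambda N$, the $\lhd$-least $z$ with $|z|=\ell$ and sum $\mathbf x$, if there is one. By translation invariance, each entry for $\ell+1$ is an entry for $\ell$ plus a unit vector. The table therefore takes time $N^{O(k)}$ to fill.

For the support $T$ of each entry, each independent $B\subseteq T$, and each $z\in\mathbb N^{T\setminus B}$ with $\prod_{\mathbf v}(z_{\mathbf v}+1)\le3^{\lambda}N^k$, we output
$$P\Big(\sum_{\mathbf v\in T\setminus B}z_{\mathbf v}\mathbf v;\ B\Big).$$
These sets are contained in $\mathbf{cone}_{\mathbb N}(V)$, and they cover it by Lemma 3.2. By Lemma 2.1(c) with $\varepsilon=1$, there are $N^{O(k)}$ of them.

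If $|V|\le k$, it suffices to use the single set $T=V$ and the bound $X=3^kN^d$ on the product. Take $\varepsilon=1/\log N$, so that $X^\varepsilon\le6^k$. Lemma 2.1(c) gives at most $2^k6^kX(1+\log N)^k$ linear sets. Since $|z|\le\prod_{\mathbf v}(z_{\mathbf v}+1)\leq X$, the offsets have norm at most $NX$. This proves Theorem 3.1.

## 4 Parikh Images of NFAs

We now state the main result.

**Theorem 4.1** *There is an absolute constant $C$ with the following property. Let $A$ be a vector automaton in dimension $k$ with $n$ states and labels of norm at most $a$, where $a\ge1$ is an integer. Put $N=\max(2,na)$. Then*
$$\mathcal P(A)=\bigcup_{i=1}^mP(\mathbf v_i;S_i),\qquad m\le N^k(C\log N)^{2k+1},\qquad|\mathbf v_i|\le C^kN^{k+1},$$
*where each $S_i$ consists of the values of at most $k$ cycles of $A$. This representation can be computed in time $N^{O(k)}$.*

*In particular, for an NFA with $n\ge2$ states over $k$ letters, these bounds hold with $N=n$ and $S_i\subseteq\{0,\ldots,n\}^k$.*

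**Corollary 4.2** *The sets $S_i$ can be required to be linearly independent if the bound on $m$ is replaced by $N^{2k-1}(C\log N)^{3k+1}$ and $C$ is enlarged.*

**Proof.** If $S_i$ is dependent, then it has at most $k$ elements and rank at most $k-1$. Apply the second part of Theorem 3.1 to it. □

The rest of this section proves Theorem 4.1. In outline, we choose a least run for each vector of $\mathcal P(A)$. The $k$ cycles that contribute most to its length become generators, and everything else goes into the offset.

Suppose that these cycles have lengths $\ell_1,\ldots,\ell_k$, and that the next cycle contributes about $L$ to the length of the run. Varying their multiplicities gives a box of $\prod_i(L/\ell_i)$ runs, all of length about $L$ up to logarithmic factors. If all these runs were least, the boxes would essentially pack into a ball of about $L^k$ integer points.

In fact, they are least only among the runs that visit one prescribed state on each of the $k$ cycles. Recording these states costs a factor $n^k$. However, the prescribed states can be chosen in $\prod_i\ell_i$ ways. Each box therefore occupies $L^k$ out of about $n^kL^k$ possible positions, whatever the lengths of its cycles are.

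**Decomposing minimal runs**

List the cycles of $A$ in $\lhd$-increasing order, and index vectors $z$ by this list. For a run $f$, let $\chi_f\in\{0,1\}^\delta$ be the characteristic vector of its support. Let $z$ be the lexicographically largest nonnegative integer vector such that
$$\sum_cz_c\,c\preceq f-\chi_f,\tag{1}$$
and put $\pi=f-\sum_cz_cc$. We call $(\pi,z)$ the *decomposition* of $f$ and $\pi$ its *skeleton*. By (F2), the skeleton is a run with the same support as $f$. In particular, $Q(c)\subseteq Q(\pi)=Q(f)$ whenever $z_c>0$.

The *mass* of a cycle $c$ in $f$ is $z_c|c|$. We list the cycles in the support of $z$ as $c_1,\ldots,c_t$, in order of their masses $\mu_1\ge\cdots\ge\mu_t$. We set $\mu_s=0$ for $s>t$.

For $\tau\subseteq Q$, a run $f$ *visits* $\tau$ if $\tau\subseteq Q(f)$. It is *$\tau$-minimal* if it is the $\lhd$-least run that visits $\tau$ and has value $\mathcal P(f)$. A $\tau$-minimal run is determined by $\tau$ and its value. Every vector of $\mathcal P(A)$ is the value of an $\emptyset$-minimal run.

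**Lemma 4.3** *Let $f$ be a run with decomposition $(\pi,z)$. Let $0\preceq z'\preceq z$ be an integer vector, and put $f'=\pi+\sum_cz'_cc$.*

*(a) The flow $f'$ is a run with the same support as $f$, and its decomposition is $(\pi,z')$.*

*(b) Suppose that $f$ is $\tau$-minimal, that $\tau\subseteq\tau'\subseteq Q(f)$, and that $\tau'$ contains a state of every cycle $c$ with $z'_c<z_c$. Then $f'$ is $\tau'$-minimal.*

**Proof.** (a) The flow $f'$ is a run by (F1), and it has the same support as $f$ because $\pi\preceq f'\preceq f$. The vector $z'$ satisfies (1) for $f'$. If a lexicographically larger $z''$ did so too, then $z''+z-z'$ would satisfy (1) for $f$ and be lexicographically larger than $z$.

(b) By (a), $f'$ visits $\tau'$. Suppose that a run $g\lhd f'$ visits $\tau'$ and has the same value as $f'$. By (F1), $g+\sum_c(z_c-z'_c)c$ is a run. It visits $\tau$, has the same value as $f$, and is $\lhd$-smaller than $f$. This is a contradiction. □

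**Lemma 4.4** *Let $f$ be $\tau$-minimal with $|\tau|\le k$, and let $(\pi,z)$ be its decomposition.*

*(a) The vector $z$ is irreducible for the family $(\mathcal P(c))_c$, and $t\le\lambda$.*

*(b) $|\pi|\le4\lambda n$.*

*(c) $\mu_{k+1}\le n(22N)^k$, $\ \mu_{k+2}\le n(33N)^{k/2}$, and $\mu_{2k}\le22nN$.*

**Proof.** (a) Suppose that distinct nonnegative integer vectors $y,y'\preceq z$ give the same sum. Put $d=\sum_c(y_c-y'_c)c$, so that $\mathcal P(d)=\mathbf 0$. Both vectors $z\pm(y-y')$ are nonnegative and vanish outside the support of $z$. By (F1) applied to $\pi$, both $f\pm d$ are runs that visit $\tau$. Minimality of $f$ forces $d=0$.

But then both $z\pm(y-y')$ satisfy (1), and one of them is lexicographically larger than $z$. This contradiction shows that $z$ is irreducible. Since $|\mathcal P(c)|\le N$ for every cycle, Lemma 3.2 gives $t\le\lambda$.

(b) Take an accepting path with flow $\pi$. Let $q$ be a state that occurs most often on it, say $s+1$ times. Then $|\pi|<(s+1)n$. Cutting the path at the occurrences of $q$ gives a prefix, a suffix, and $s$ closed paths with flows $W_1,\ldots,W_s$.

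Each $W_i$ uses a transition that is not used elsewhere on the path. Otherwise we would have $\pi-W_i\succeq\chi_f$. Since $W_i\succeq c$ for some cycle $c$, we could then increase $z_c$ without violating (1). It follows that $W_1,\ldots,W_s$ are linearly independent.

Mark the states of $\tau$ and one state of each of $c_1,\ldots,c_t$. At most $k+\lambda\le2\lambda$ states are marked. For each marked state that lies on some $W_i$, reserve one such $W_i$. Let $r$ be the number of unreserved indices, so that $s\le r+2\lambda$.

Let $I\ne J$ be sets of unreserved indices, and put $d=\sum_{i\in I}W_i-\sum_{i\in J}W_i$. Then $d\neq0$. Both $\pi\pm d$ are runs, obtained by traversing each closed path zero, one or two times. They visit every marked state. By (F1), both $f\pm d$ are runs that visit $\tau$, so minimality gives $\mathcal P(d)\ne\mathbf 0$.

The $2^r$ subset sums of the unreserved $\mathcal P(W_i)$ are therefore distinct. Their norms are at most $a|\pi|\le(s+1)N$. If $r>\lambda$, then $s+1\le3r$, so $2^r\le\beta(3rN)$, contrary to Lemma 2.1(b). Hence $s\le3\lambda$ and $|\pi|\le4\lambda n$.

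(c) Let $k<s\le t$. Consider the flows $\sum_{i\le s}y_ic_i$ with integers $0\le y_i\le\mu_s/|c_i|$. There are at least $(\mu_s/n)^s$ choices of $y$, and each satisfies $y_i\le z_{c_i}$. By (a), they give distinct values, all of norm at most $as\mu_s$. Thus
$$(\mu_s/n)^s\le(11as\mu_s/k)^k\le(11sN/k)^k(\mu_s/n)^k .$$
This gives $\mu_s\le n(11sN/k)^{k/(s-k)}$, which also holds trivially for $s>t$. Now take $s=k+1$, $s=k+2$ and $s=2k$. □

**Characterization of $\mathcal P(A)$**

Put
$$R:=5\lambda n+n(22N)^k+\lambda n(33N)^{k/2}.$$
Since $\lambda=O(k\sqrt N)$, we have $aR\le2^{O(k)}N^{k+1}$.

Consider a triple $(\rho,S,L)$, where $\rho$ is a run, $S$ is a set of cycles, and $L\in\{n,2n,4n,\ldots\}$. Its *corner* is the flow
$$g=\rho+\sum_{c\in S}\big\lceil L/|c|\big\rceil\,c .$$
We call the triple a *frame* if the following conditions hold.

- **(C1)** Either $|S|=k$, or $|S|<k$ and $L=n$.
- **(C2)** $|\rho|\le R$, $\ L\le R$, and $|g|\le6\lambda L$.
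- **(C3)** The corner $g$ is a run, and its decomposition $(\pi,z)$ has $z_c=\lceil L/|c|\rceil$ for all $c\in S$.
- **(C4)** The corner $g$ is $\tau$-minimal for every set $\tau$ formed by choosing one state from each cycle of $S$.

When $S=\emptyset$, condition (C4) says that $g$ is $\emptyset$-minimal. We shall use (C1) through the identity
$$(L/n)^{|S|}=(L/n)^k.\tag{2}$$

**Lemma 4.5** *We have*
$$\mathcal P(A)=\bigcup_{(\rho,S,L)}P\big(\mathcal P(\rho);\{\mathcal P(c):c\in S\}\big),$$
*where the union ranges over all frames.*

**Proof.** ($\supseteq$) By (C3) and Lemma 4.3(a), the run $\rho$ has the same support as the corner. So every cycle of $S$ meets $Q(\rho)$, and (F1) applies.

($\subseteq$) Let $f$ be an $\emptyset$-minimal run with decomposition $(\pi,z)$. Put
$$S=\{c_i:i\le k,\ \mu_i\ge n\},\qquad\rho=\pi+\sum_{c\notin S}z_cc .$$
If $\mu_{k+1}<n$, let $L=n$. Otherwise, let $L$ be the largest number of the form $2^jn$ that does not exceed $\mu_{k+1}$. The value of $f$ lies in the linear set of $(\rho,S,L)$, so it suffices to show that this triple is a frame.

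If $|S|<k$, then $\mu_{k+1}\le\mu_k<n$, which gives (C1). The cycles in $S$ have mass at least $L$ in $f$, and all other cycles have mass less than $2L$. In particular, $z_c\ge\lceil L/|c|\rceil$ for $c\in S$. So the corner $g$ arises from $f$ by lowering the multiplicities of the cycles in $S$. Lemma 4.3 now gives (C3) and (C4).

Every cycle has mass less than $2L$ in $g$. By Lemma 4.4, we get $|g|\le4\lambda n+2\lambda L\le6\lambda L$. The same lemma gives $L\le\max(n,\mu_{k+1})\le R$ and
$$|\rho|\le4\lambda n+kn+\mu_{k+1}+\lambda\mu_{k+2}\le R.$$
This proves (C2). □

**Counting frames**

**Lemma 4.6** *There are at most $N^k(O(\log N))^{2k+1}$ frames.*

**Proof.** Fix $L$ and $j\le k$. Consider a frame $(\rho,S,L)$ with $|S|=j$, and list $S$ as $d_1\lhd\cdots\lhd d_j$. A *sample* of this frame is a choice of states $p_i\in Q(d_i)$ and integers $1\le y_i\le\lceil L/|d_i|\rceil$, for $i=1,\ldots,j$. The number of samples is
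$$\prod_{i=1}^j|d_i|\cdot\big\lceil L/|d_i|\big\rceil\ \ge\ L^j .$$

A sample defines the run $h=\rho+\sum_iy_id_i$. We give the sample the *signature* $(p_1,\ldots,p_j,\mathcal P(h))$. By (C2), the total number of signatures, over all frames with these $L$ and $j$, is at most
$$n^j\beta(6\lambda aL)\le n^j(66\lambda aL/k)^k .$$

We claim that each signature comes from at most $\binom\lambda j$ pairs of a frame and a sample. By (C3), (C4) and Lemma 4.3(b), the run $h$ is $\{p_1,\ldots,p_j\}$-minimal. So the signature determines $h$, and hence its decomposition $(\pi,z')$. By Lemma 4.3(a), we have $z'_{d_i}=y_i\ge1$. Thus $S$ is a $j$-element subset of the support of $z'$, which has at most $\lambda$ elements by Lemma 4.4(a). Once $S$ is chosen, the numbers $y_i=z'_{d_i}$ and the run $\rho=h-\sum_iy_id_i$ are determined. This proves the claim.

By double counting and (2), the number of frames with the given $L$ and $j$ is at most
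$$\binom\lambda j\Big(\frac nL\Big)^k\Big(\frac{66\lambda aL}k\Big)^k\le\binom\lambda j\Big(\frac{66\lambda N}k\Big)^k .$$
There are at most $1+\log R=O(k\log N)$ values of $L$. Also $\sum_{j\le k}\binom\lambda j\le(e\lambda/k)^k$. Since $\lambda/k=O(\log N)$, the lemma follows. □

The offset of a frame has norm at most $aR$. Lemmas 4.5 and 4.6 therefore prove all of Theorem 4.1 except the running time.

**Dynamic programming algorithm**

We show how to list all frames in time $N^{O(k)}$. Note that $|\delta|\le n^2(2a+1)^k=N^{O(k)}$. The decomposition of a given run can be computed in polynomial time by a greedy procedure (Appendix B).

The automaton may have exponentially many cycles and skeletons, so we first find the relevant ones. The *shape* of a run with decomposition $(\pi,z)$ is the pair $(\pi,T)$, where $T$ is the support of $z$.

**Lemma 4.7** *In time $N^{O(k)}$ one can compute a list $\mathcal H$ of shapes $(\pi,T)$ of runs, each with $|T|\le\lambda$, that contains the shape of every $\tau$-minimal run with $|\tau|\le k$.*

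**Proof.** Let $f$ be such a run. Lower the multiplicities of $c_1,\ldots,c_{\min(t,2k)}$ to 1, and let $\tau'$ consist of $\tau$ and one state from each of these cycles. By Lemma 4.3, the resulting run $f'$ has the same shape as $f$ and is $\tau'$-minimal. Here $|\tau'|\le3k$. By Lemma 4.4, every cycle has mass at most $22nN$ in $f'$, and so
$$|f'|\le4\lambda n+22\lambda nN\le\Lambda:=24\lambda nN.$$

For each $\tau'\subseteq Q$ of size at most $3k$, we fill a table indexed by $\ell\le\Lambda$, $q\in Q$, $\sigma\subseteq\tau'$, and $\mathbf x\in\mathbb Z^k$ with $|\mathbf x|\le a\Lambda$. Consider the paths of length $\ell$ from $q_0$ to $q$ that have value $\mathbf x$ and whose set of states meets $\tau'$ in exactly $\sigma$. The table entry is the $\lhd$-least flow of such a path, if one exists.

By translation invariance, an entry for $\ell+1$ is the least of the matching one-transition extensions of entries for $\ell$. There are at most $(n+1)^{3k}$ tables, and each has at most $(\Lambda+1)n2^{3k}\beta(a\Lambda)=N^{O(k)}$ entries. The run $f'$ appears as an entry with $q\in F$ and $\sigma=\tau'$. We compute the shapes of all entries with $q\in F$, and keep those with at most $\lambda$ cycles. □

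Put $X=3^\lambda(66\lambda N/k)^k=N^{O(k)}$. A *candidate* is a pair $(\rho,S)$ for which there are $(\pi,T)\in\mathcal H$ and $z\in\mathbb N^{T\setminus S}$ with
$$S\subseteq T,\qquad\rho=\pi+\sum_{c\in T\setminus S}z_cc,\qquad\prod_{c\in T\setminus S}(z_c+1)\le X.$$
By Lemma 2.1(c), there are at most $|\mathcal H|4^\lambda X^2=N^{O(k)}$ candidates, and they can be listed in time $N^{O(k)}$. For every candidate, (F1) shows that all flows $\rho+\sum_{c\in S}y_cc$ with $y\in\mathbb N^S$ are runs.

**Lemma 4.8** *Given a run $g$ of length $N^{O(k)}$ and a set $\tau\subseteq Q(g)$ with $|\tau|\le k$, one can decide in time $N^{O(k)}$ whether $g$ is $\tau$-minimal.*

**Proof.** Go through the candidates $(\rho,B)$ such that $\rho$ visits $\tau$ and $(\mathcal P(c))_{c\in B}$ is linearly independent. For each, solve
$$\mathcal P(\rho)+\sum_{c\in B}y_c\mathcal P(c)=\mathcal P(g)$$
by Gaussian elimination. There is at most one solution. If it exists and lies in $\mathbb N^B$, record the run $\rho+\sum_cy_cc$.

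Every recorded run visits $\tau$ and has value $\mathcal P(g)$. The $\tau$-minimal run with this value is among them: its shape is in $\mathcal H$, and Lemmas 4.4(a) and 3.2 supply a suitable $B$. So $g$ is $\tau$-minimal exactly when it is the $\lhd$-least recorded run. □

Finally, we check that $(\rho,S)$ is a candidate whenever $(\rho,S,L)$ is a frame. Let $(\pi,z)$ be the decomposition of the corner. By (C4), the shape of the corner is in $\mathcal H$ and $z$ is irreducible. Together with (C2), irreducibility gives
$$\prod_c(z_c+1)\le\beta(6\lambda aL)\le(66\lambda aL/k)^k .$$
By (C3) and (2), the factors with $c\in S$ have product at least $(L/n)^k$. The remaining factors therefore have product at most $(66\lambda N/k)^k\le X$, as required.

The algorithm goes through all candidates $(\rho,S)$ and all $L\in\{n,2n,\ldots\}$ with $L\le R$, and tests (C1)–(C4) in this order. Condition (C4) takes at most $n^k$ applications of Lemma 4.8. The algorithm thus finds exactly the frames, in time $N^{O(k)}$, and outputs their linear sets. This completes the proof of Theorem 4.1.

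## 5 Lower bounds

We give two lower bounds. The first is a small variation on [18, Proposition 5.1], which uses the words of one fixed length and yields the exponent $k-1$.

**Proposition 5.1** *For all $n,k\ge1$ there is an NFA with $n$ states over $k$ letters whose Parikh image is not a union of fewer than $\binom{n+k-1}k\ge n^k/k!$ linear sets, whatever their generators.*

**Proof.** A chain of $n$ final states accepts exactly the words of length less than $n$. Its Parikh image is a finite set with $\binom{n+k-1}k$ elements, and a finite linear set is a singleton. □

The exponent $k$ in Theorem 4.1 is therefore optimal. The second bound concerns the offsets and the total size.

**Proposition 5.2** *Fix $k\ge1$. For all sufficiently large $n$ there is an NFA $A_n$ with $n$ states over $k$ letters with the following property. In every representation of $\mathcal P(A_n)$ by linear sets with at most $k$ generators from $\{0,\ldots,n\}^k$, there are $\Omega(n^k)$ linear sets whose offsets have norm $\Omega(n^{k+1})$. In particular, the representation has size $\Omega(n^{2k+1})$ in unary.*

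The proof is in the appendix. The automaton has $k+1$ cycles whose values satisfy no short linear relation. Near the origin, its Parikh image behaves like a grid of dimension $k+1$, and a linear set covers at most one hyperplane of this grid.

## 6 Applications

**Membership for Parikh images of NFAs**

Given an NFA $A$ and a vector $\mathbf b\in\mathbb N^k$ in binary, we want to decide whether $\mathbf b\in\mathcal P(A)$. If $b\geq4$ bounds the entries of $\mathbf b$, then [18, Theorem 6.3] does this in time $2^{O(k^2\log(kn)+\log\log b)}$.

**Theorem 6.1** *For an NFA with $n\ge2$ states over $k$ letters, membership can be decided in time $2^{O(k\log n+\log\log b)}$. The same holds for vector automata and $\mathbf b\in\{-b,\ldots,b\}^k$, with $N$ in place of $n$.*

**Proof.** Compute the representation of Corollary 4.2. For each of its $N^{O(k)}$ linear sets, solve the linear system for the coefficients of the generators. The solution is unique if it exists, so it only remains to test whether it is nonnegative and integral. □

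**Disjointness of Parikh images**

As observed in [11], negative labels reduce disjointness to membership.

**Corollary 6.2** *Given NFAs $A$ and $A'$ over $k$ letters, each with at most $n$ states, where $n\geq2$, one can decide in time $n^{O(k)}$ whether $\mathcal P(A)\cap\mathcal P(A')=\emptyset$.*

**Proof.** Negate the labels of $A'$, and add transitions labelled $\mathbf 0$ from the final states of $A$ to the initial state of $A'$. Keep the initial state of $A$ and the final states of $A'$. The values of accepting paths are now the differences $\mathbf x-\mathbf x'$ with $\mathbf x\in\mathcal P(A)$ and $\mathbf x'\in\mathcal P(A')$. Apply Theorem 6.1 with $\mathbf b=\mathbf 0$. □

**Quantifier-free descriptions**

Parikh images have existential Presburger formulas of linear size [19]. A quantifier-free formula has the advantage that its negation is again quantifier-free.

**Corollary 6.3** *Given an NFA $A$ with $n\ge2$ states over $k$ letters, one can compute in time $n^{O(k)}$ a quantifier-free Presburger formula, with congruences, that defines $\mathcal P(A)$.*

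**Proof.** Let $P(\mathbf v;S)$ be one of the sets in Corollary 4.2. Choose $|S|$ coordinates on which the generators form a nonsingular matrix, and let $\Delta$ be the absolute value of its determinant. By Cramer's rule, the only possible coefficient of $\mathbf s\in S$ in $\mathbf x-\mathbf v$ is $\ell_{\mathbf s}(\mathbf x)/\Delta$, for an integer affine form $\ell_{\mathbf s}$.

Thus $\mathbf x\in P(\mathbf v;S)$ exactly when every $\ell_{\mathbf s}(\mathbf x)$ is nonnegative and divisible by $\Delta$, and $\Delta(\mathbf x-\mathbf v)=\sum_{\mathbf s}\ell_{\mathbf s}(\mathbf x)\mathbf s$. Take the disjunction of these conditions over all the linear sets. □

# APPENDIX

## A Proof of Lemma 2.1

(a) Choosing the signs and the absolute values of the entries separately gives
$$\beta(r)\le2^k\binom{r+k}k\le\Big(\frac{2e(r+k)}k\Big)^k\le\Big(\frac{4er}k\Big)^k\le\Big(\frac{11r}k\Big)^k .$$

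(b) Suppose that $s>\lambda$, and put $x=s/k$. Then $x>10\log N\ge10$. By (a), we have $2^x\le33xN<33x\,2^{x/10}$, so $2^{0.9x}/x<33$. However, $2^{0.9x}/x$ equals $51.2$ at $x=10$ and increases for $x\ge10$. This is a contradiction.

(c) We use Rankin's trick. The number in question is at most
$$\sum_{z\in\mathbb N^t}\Big(\frac X{\prod_i(z_i+1)}\Big)^{1+\varepsilon}=X^{1+\varepsilon}\Big(\sum_{j\ge1}j^{-1-\varepsilon}\Big)^t\le X^{1+\varepsilon}(1+1/\varepsilon)^t.\qquad\square$$

## B Computing the decomposition of a run

Start with $h=f-\chi_f$ and $z=0$. While some cycle $c$ satisfies $c\preceq h$, take the $\lhd$-least such cycle. Set $z_c$ to the largest integer with $z_cc\preceq h$, and subtract $z_cc$ from $h$.

Since $h$ only decreases, a cycle that no longer fits never fits again. The procedure therefore maximizes the coordinates of $z$ in their listed order, and returns the lexicographically largest solution of (1). Each round removes a transition from the support of $h$, so there are at most $|\delta|$ rounds.

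To find the $\lhd$-least cycle, give the $i$th transition the weight $2^{|\delta|}+2^{|\delta|-i}$, for $1\le i\le|\delta|$. On 0-1 vectors, comparison by total weight agrees with $\lhd$. The weights are positive, so a cycle of minimum weight in the support of $h$ can be found by shortest-path computations. The total time is polynomial in the sizes of $A$ and of $f$ written in binary.

## C Proof of Proposition 5.2

All constants in this proof may depend on $k$. Let $b=\lfloor n/(k+1)\rfloor-2$ and $D=b^k$. Define
$$\mathbf u_i=b\mathbf e_i+\mathbf e_{i+1}\quad(1\le i<k),\qquad\mathbf u_k=b\mathbf e_k,\qquad\mathbf u_0=\mathbf u_1+\mathbf e_1,$$
and let $U$ be the matrix with columns $\mathbf u_0,\ldots,\mathbf u_k$.

The automaton $A_n$ consists of $k+1$ cycles with these values. They share a single state, which is initial and is the only final state. This takes at most $(k+1)(b+2)\le n$ states, and we pad with isolated states. We have $\mathcal P(A_n)=U\mathbb N^{k+1}$. For large $n$,
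$$b|x|\le|Ux|\le2b|x|\qquad\text{for all }x\in\mathbb N^{k+1}.\tag{3}$$

We first show that
$$x\in\mathbb Z^{k+1},\quad Ux=\mathbf 0,\quad|x|<D\qquad\Longrightarrow\qquad x=0.\tag{4}$$
The homomorphism $\mathbb Z^k\to\mathbb Z/D\mathbb Z$ given by $\mathbf e_i\mapsto(-b)^{i-1}$ sends $\mathbf u_1,\ldots,\mathbf u_k$ to 0 and $\mathbf u_0$ to 1. So $D$ divides $x_0$, and hence $x_0=0$. The vectors $\mathbf u_1,\ldots,\mathbf u_k$ are independent, which proves (4).

Fix a representation as in the statement. Put $\gamma=2k(k+1)$ and $h=\lfloor D/(8\gamma)\rfloor$. For large $n$, we have $h\geq1$ and every generator has norm at most $kn\le\gamma b$.

**Claim.** *Let $P(\mathbf w;S)$ be a linear set of the representation with $|\mathbf w|<bh$. Then $\mathbf w=U\tilde w$ for some $\tilde w\in\mathbb N^{k+1}$. Moreover, each $\mathbf s\in S$ equals $U\tilde s$ for some $\tilde s\in\mathbb N^{k+1}$ with $|\tilde s|\le\gamma$.*

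The first assertion holds because $\mathbf w\in\mathcal P(A_n)$. For the second, write $\mathbf w+j\mathbf s=Ux^{(j)}$ with $x^{(j)}\in\mathbb N^{k+1}$, for $0\le j\le h$. By (3), we have $|x^{(j)}|<h+\gamma h\le D/4$. By (4), the differences $x^{(j+1)}-2x^{(j)}+x^{(j-1)}$ vanish. Hence $x^{(j)}=x^{(0)}+j\tilde s$ for an integer vector $\tilde s$ with $U\tilde s=\mathbf s$. Since $|x^{(0)}|<h$ and $x^{(h)}\succeq0$, no entry of $\tilde s$ is negative. Now (3) gives $|\tilde s|\le\gamma$, which proves the claim.

There are only $O(1)$ possibilities for the set $\tilde S=\{\tilde s:\mathbf s\in S\}$. Each has at most $k$ elements, so we can fix for it a nonzero vector $\nu_{\tilde S}\in\mathbb Z^{k+1}$ orthogonal to all of them. With each linear set as in the claim, we associate the hyperplane
$$\{x\in\mathbb R^{k+1}:\ \nu_{\tilde S}\cdot x=\nu_{\tilde S}\cdot\tilde w\}.$$

Let $r=\lfloor h/(2k+2)\rfloor=\Theta(D)$ and $G=\{0,\ldots,r-1\}^{k+1}$. We show that the associated hyperplanes cover $G$. For $x\in G$, we have $|x|<h/2$ and $|Ux|<bh$. Some linear set $P(\mathbf w;S)$ of the representation contains $Ux$. All vectors involved are nonnegative, so $|\mathbf w|<bh$. By the claim, $Ux=Ux'$ for some $x'\in\tilde w+\mathbf{cone}_{\mathbb N}(\tilde S)$. By (3) we have $|x'|<h$, and so $x=x'$ by (4). Thus $x$ lies on the associated hyperplane.

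A hyperplane contains at most $r^k$ points of $G$, so at least $r$ distinct hyperplanes occur. The linear sets with $|\tilde w|\le\varepsilon D$ account for only $O(\varepsilon D+1)$ of them, because there are $O(1)$ normals and $\nu_{\tilde S}\cdot\tilde w$ is an integer of absolute value $O(\varepsilon D)$. For a sufficiently small constant $\varepsilon>0$ and all large $n$, this number is at most $r/2$.

Hence at least $r/2=\Omega(n^k)$ linear sets have $|\tilde w|>\varepsilon D$. By (3), their offsets have norm greater than $\varepsilon bD=\Omega(n^{k+1})$. □
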